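# Recurrence and transience of exponential backoff with any number of sources

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider $N$ saturated sources that share a slotted collision channel. A source that has suffered $j$ collisions since its last success transmits with probability $p\alpha^j$. The collision counts form a Markov chain on $\mathbb Z_+^N$, which is not positive recurrent when $p\ge\alpha$. With two sources, the chain is known to be null recurrent throughout that range.

We classify the chain for every $N$. It is null recurrent if $\alpha\le p\le\alpha^{(N-2)/(N-1)}$, and it is transient for all larger $p$. Thus three or more sources can be transient even though each of them succeeds infinitely often, contrary to a classification stated earlier in the literature. For $p>\alpha$ we obtain two-sided bounds, sharp up to constants, on the probability that a given number of sources have count zero at time $t$. These bounds settle the critical case, give the tail of the return time, and determine how many sources can compete for the channel simultaneously in the long run.

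## 1. Introduction

We study the Markov chain that describes exponential backoff among $N\ge2$ sources, each of which always has a packet to send. The data are an initial transmission probability $p\in(0,1)$ and a backoff rate $\alpha\in(0,1)$. We write

$$p_j=p\alpha^j,\qquad \gamma=\frac{\log p}{\log\alpha},\tag{1.1}$$

so that $p=\alpha^\gamma$.

The state at time $t$ is $X(t)\in\mathbb Z_+^N$, and $X_i(t)$ is called the *counter* of source $i$. In the next slot the sources transmit independently, source $i$ with probability $p_{X_i(t)}$. A source that transmits alone has a *success*, and its counter is reset to zero. If two or more sources transmit, there is a *collision*, and each of their counters increases by one. All other counters are unchanged.

The chain $X$ is irreducible. We denote by $\mathbb P_x$ and $\mathbb E_x$ probability and expectation given $X(0)=x$.

Most analyses of backoff treat the sources as independent, following Bianchi (2000); see also Kwak, Song and Miller (2005). That approximation does not decide whether $X$ is recurrent. Neither do the instability theorems of Aldous (1987) and Goldberg and Lapinskas (2026), which concern an infinite population with Poisson arrivals.

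Two papers treat the chain $X$ itself. Barletta and Borgonovo (2017), whose parameter $i_0$ is our $\gamma$, state that for every $N$ it is positive recurrent when $\gamma>1$ and null recurrent when $0<\gamma\le1$. Combes, Mathieu and Bonald (2026) prove this classification for $N=2$. For $N\ge3$ they give conditions for and against positive recurrence, but their theorem does not separate null recurrence from transience. They also describe an "implicit admission control," in which a few sources use the channel while the others remain silent for long periods.

This paper resolves the case $p\ge\alpha$ for all $N$. We show that $X$ is recurrent if and only if

$$(N-1)(1-\gamma)\le1.\tag{1.2}$$

In particular, the assertion of null recurrence for all $0<\gamma\le1$ is false whenever $N\ge3$. Our proofs use no result from either of the two papers just discussed, and we do not revisit the case $p<\alpha$.

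Section 2 introduces the states in which one source holds the channel, together with a reference chain for each of the other sources. Section 3 explains informally where (1.2) comes from, and Section 4 states the results. Section 5 shows that two sources rarely have small counters at the same time. Section 6 uses this fact to compare $X$ with independent reference chains, and Section 7 completes the proofs. Two technical lemmas are proved in the appendices.

Throughout, $c$ and $C$ are positive constants that may change from line to line. They depend only on $N$, $p$, $\alpha$ and the parameter $q$ introduced below. We write $f\asymp g$ when $cg\le f\le Cg$.

## 2. Captured states and the reference chain

**Definition 1.** For $0\le k\le N-1$, let $A_k$ be the set of states having at least $k+1$ zero coordinates. States in $A_0$ are said to be *captured*. For $x\in A_0$ we fix an index $w$ with $x_w=0$. Source $w$ is the *holder*, and the other sources are *sleepers*.

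Note that $A_{N-1}=\{0\}$. Every success leads to a captured state.

**Definition 2.** The *crowding* of a state $x$ is

$$\sigma(x)=\sum_i\alpha^{x_i}-\max_i\alpha^{x_i}.$$

For captured $x$ we have $\sigma(x)=\sum_{i\ne w}\alpha^{x_i}$, which bounds the probability that some sleeper transmits. Let

$$\zeta=\min\{t\ge1:X(t)\in A_0\}.$$

The following lemma, proved in Appendix B, says that departures from $A_0$ are brief.

**Lemma 1.** *For each integer $m\ge1$ there is a constant $C_m$ such that*

$$\mathbb E_x[\zeta^m;\ \zeta>1]\le C_m\,\sigma(x),\qquad x\in A_0.$$

**Definition 3.** Let $q\in(\alpha,1)$. The *reference chain* $Y$ on $\mathbb Z_+$ moves from $j$ to $j+1$ with probability $qp_j$, moves to $0$ with probability $(1-q)p_j$, and otherwise stays at $j$. We set

$$u_j(t)=\mathbb P\{Y(t)=0\mid Y(0)=j\},\qquad \eta=\frac{\log q}{\log\alpha}\in(0,1).$$

Thus $Y$ is the counter of a source whose transmissions collide independently with probability $q$. The next lemma is proved in Appendix A.

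**Lemma 2.** *The function $u_j(t)$ is nonincreasing in $j$. For all $j\ge0$ and $t\ge1$,*

$$u_j(t)\asymp t^{\eta-1}\min\{1,t\alpha^j\},\tag{2.1}$$

$$u_0(t)-u_j(t)\le C\alpha^{-j}t^{\eta-2}.\tag{2.2}$$

We shall use these bounds through the nonnegative quantities

$$a_j(t)=1-\frac{u_{j+1}(t)}{u_j(t)},\qquad b_j(t)=\frac{u_0(t)}{u_j(t)}-1.$$

They satisfy

$$p_j\,[a_j(t)+b_j(t)]\le C/t.\tag{2.3}$$

When $t\alpha^j\ge1$, this follows from (2.1) and (2.2). When $t\alpha^j<1$, it follows from (2.1) and $a_j\le1$. Conditioning on the first step of $Y$ also gives

$$\frac{u_j(t+1)}{u_j(t)}=1+p_j\,[(1-q)b_j(t)-q\,a_j(t)]=1+O(1/t).\tag{2.4}$$

## 3. Sleepers that wake together

This section is heuristic and is not used in the proofs. Suppose that $p>\alpha$ and that the state is captured, with all sleepers having large counters. A sleeper that transmits then collides with probability close to $p$, because the holder transmits with that probability. Each sleeper therefore resembles the reference chain with $q=p$, and by (2.1) its counter is zero at time $t$ with probability of order $t^{\gamma-1}$.

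A visit to the origin requires all $N-1$ sleepers to be awake together. If they were independent, this would have probability of order $t^{-(N-1)(1-\gamma)}$. The sum of these probabilities diverges exactly when (1.2) holds.

The sleepers are not independent, however. One that wakes interferes with the holder and may replace it, and visits to the origin occur precisely when the interference is strongest. Moreover, the case of equality in (1.2) cannot be decided by estimates that lose a power of $t$. We shall show that the total effect of the interference is a bounded factor.

## 4. Summary of results

For comparison, we first record the known result for two sources.

**Theorem 1** [Combes, Mathieu and Bonald (2026)]. *If $N=2$, then $X$ is positive recurrent for $p<\alpha$ and null recurrent for $p\ge\alpha$.*

Theorems 2, 3 and 4 are the contributions of this paper. We write $e_k$ for the $k$th elementary symmetric polynomial.

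**Theorem 2.** *Let $N\ge2$ and $p\ge\alpha$. Then $X$ is null recurrent if $p\le\alpha^{(N-2)/(N-1)}$, and it is transient otherwise.*

**Theorem 3.** *Let $p>\alpha$ and $1\le k\le N-1$. Uniformly over $x\in A_0$ and $t\ge N$,*

$$\mathbb P_x\{X(t)\in A_k\}\asymp t^{-k(1-\gamma)}\,e_k\big((\min\{1,t\alpha^{x_i}\})_{i\ne w}\big).\tag{4.1}$$

*In particular, $\mathbb P_0\{X(t)=0\}\asymp t^{-(N-1)(1-\gamma)}$.*

**Corollary.** *Let $p>\alpha$, let $\theta=1-(N-1)(1-\gamma)$, and let $R$ be the first return time to the origin. For $t\ge2$,*

$$\mathbb P_0\{R>t\}\asymp t^{-\theta}\quad\text{if }\theta>0,\qquad \mathbb P_0\{R>t\}\asymp\frac1{\log t}\quad\text{if }\theta=0.$$

The last theorem gives the exact capacity of the implicit admission control.

**Theorem 4.** *Let $p>\alpha$. For every starting state and every fixed $L\ge0$, almost surely,*

$$\limsup_{t\to\infty}\#\{i:X_i(t)\le L\}=\min\Big\{N,\ 1+\Big\lfloor\frac1{1-\gamma}\Big\rfloor\Big\}.$$

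To illustrate, consider binary backoff, $\alpha=1/2$.

| $p$ | Null recurrent for | Transient for |
|---|---|---|
| $1/2$ | every $N\ge 2$ | no $N$ |
| $3/5$ | $N\le4$ | $N\ge5$ |
| $2^{-1/2}$ | $N\le3$ | $N\ge4$ |
| $3/4$ | $N=2$ | $N\ge3$ |

Transience does not mean that a source is eventually shut out. Each source transmits infinitely often, and each transmission succeeds with conditional probability at least $(1-p)^{N-1}$. What ceases is the simultaneous presence of all sources.

At $p=\alpha$ we prove that $\mathbb P_0\{X(t)=0\}=t^{-o(1)}$. This suffices for Theorem 2, but we do not determine the exact order in that case.

## 5. Crowding is rare

From now on we assume that $p\ge\alpha$. The failure of positive recurrence is part of the classification stated by Barletta and Borgonovo (2017). We need it for all subsystems and give a short proof, using the classical submartingale criterion; cf. Tweedie (1976).

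**Lemma 3.** *For every $N\ge2$, the chain $X$ is not positive recurrent.*

*Proof.* In state $x$, put $y_i=\alpha^{-x_i}$. The slot is idle with probability $\iota=\prod_j(1-p_{x_j})$, and source $i$ succeeds with probability $s_i=\iota\,p_{x_i}/(1-p_{x_i})$. Because $p_{x_i}y_i=p$ and $s_iy_i=p(\iota+s_i)$, the mean increment of $y_i$ is

$$(p_{x_i}-s_i)(\alpha^{-1}-1)y_i+s_i(1-y_i)=p(\alpha^{-1}-1)-\frac{p\,\iota}{\alpha}-\Big(\frac p\alpha-1\Big)s_i.$$

Hence the mean increment of $y_1-y_2$ is $(p/\alpha-1)(s_2-s_1)$. Since $s_2-s_1$ has the sign of $y_1-y_2$, the process

$$M(t)=|\alpha^{-X_1(t)}-\alpha^{-X_2(t)}|$$

is a submartingale. Its conditional mean absolute increments are at most $2p/\alpha$.

Start from a state with $x_1\ne x_2$, and let $T$ be the hitting time of the origin. If $\mathbb E_xT$ were finite, the sum of the absolute increments of $M$ up to $T$ would be integrable. Optional stopping would then give $0=\mathbb E_xM(T)\ge M(0)>0$. Thus $\mathbb E_xT=\infty$. ∎

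**Lemma 4.** *As $t\to\infty$,*

$$\sup_x\ \frac1t\,\mathbb E_x\sum_{s=0}^{t-1}\sigma(X(s))\longrightarrow0.$$

*Proof.* Extend $X$ to the compact space $(\mathbb Z_+\cup\{\infty\})^N$ by letting a source with counter $\infty$ never transmit. The extended chain is Feller, and $\sigma$ extends continuously, with $\alpha^\infty=0$.

If the lemma failed, there would be starting states and horizons $t_n\to\infty$ whose time-averaged laws converge to a probability measure $\mu$ with $\int\sigma\,d\mu>0$. By the Feller property, $\mu$ is invariant.

The set $J$ of finite coordinates does not change with time. The restriction of $\mu$ to the states with a given $J$ is therefore a finite invariant measure for the chain with $|J|$ sources. By Lemma 3, it vanishes if $|J|\ge2$. But $\sigma=0$ when $|J|\le1$, which is a contradiction. ∎

## 6. Comparison with independent sleepers

Fix $q\in[p,1)$ with $q>\alpha$, and fix $k\in\{1,\dots,N-1\}$. For $t\ge1$ and any state $x$, define

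$$G_t(x)=\min_{1\le v\le N}e_k\big((u_{x_i}(t))_{i\ne v}\big).\tag{6.1}$$

For integers $t\le0$, set $G_t=G_1$. The minimum is attained when $v$ is a source with the smallest counter. In a captured state we may therefore take $v=w$. Because $G_t$ is symmetric, it does not depend on which source is the holder.

Each polynomial in (6.1) is affine in each variable, with nonnegative coefficients. It follows that $G_t$ is nonincreasing in every counter. Also, changing one counter from $j$ to $j'$ multiplies $G_t$ by a factor between $1$ and $u_{j'}(t)/u_j(t)$. By (2.3), for every state $z$ and every $t\ge1$,

$$\mathbb E_z|G_t(X(1))-G_t(z)|\le G_t(z)\sum_ip_{z_i}[a_{z_i}(t)+b_{z_i}(t)]\le\frac Ct\,G_t(z).\tag{6.2}$$

By (2.1) and (2.4), $|\log G_{t+1}-\log G_t|\le C/t$. Thus $G_{t-s}/G_t=1+O(s/t)$ for $s\le t/2$, and $G_{t-s}/G_t\le Ct^C$ for all $s\ge1$. Consequently there is an integer $m$ such that

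$$|G_{t-s}(z)-G_t(z)|\le\frac{Cs^m}{t}\,G_t(z),\qquad s,t\ge1.\tag{6.3}$$

For a function $F_t(x)$ on $\mathbb Z\times A_0$, let

$$(\mathcal TF)_t(x)=\mathbb E_x\,F_{t-\zeta}(X(\zeta)).$$

The next lemma shows that $G$ is nearly invariant under $\mathcal T$, with an error governed by the crowding.

**Lemma 5.** *There is a constant $K$ such that, for $x\in A_0$ and $t\ge1$,*

$$\mathbb E_x|G_{t-\zeta}(X(\zeta))-G_t(x)|\le Ct^{-1}G_t(x),\tag{6.4}$$

$$\mathbb E_x[\zeta^2G_{t-\zeta}(X(\zeta))]\le C\,G_t(x),\tag{6.5}$$

$$(\mathcal TG)_t(x)\ge\big[1-K\big(\sigma(x)t^{-1}+t^{-2}\big)\big]G_t(x).\tag{6.6}$$

*If $q=p$, then also*

$$(\mathcal TG)_t(x)\le\big[1+K\big(\sigma(x)t^{-1}+t^{-2}\big)\big]G_t(x).\tag{6.7}$$

*Proof.* Write $\sigma=\sigma(x)$. We first reduce the problem to a single slot.

Let $\Delta_s=|G_t(X(s+1))-G_t(X(s))|$. On $\{\zeta>s\}$, with $s\ge1$, no success has yet occurred, so $G_t(X(s))\le G_t(x)$. By (6.2),

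$$\mathbb E_x[\Delta_s;\ \zeta>s]\le Ct^{-1}G_t(x)\,\mathbb P_x\{\zeta>s\}.$$

Summing over $s\ge1$ and using Lemma 1 gives

$$\mathbb E_x|G_t(X(\zeta))-G_t(X(1))|\le C\sigma t^{-1}G_t(x).\tag{6.8}$$

On $\{\zeta=s+1\}$, with $s\ge1$, we have $G_t(X(\zeta))\le G_t(x)+\Delta_s$. The same two estimates therefore give, for every integer $n\ge1$,

$$\mathbb E_x[\zeta^nG_t(X(\zeta));\ \zeta>1]\le C_n\,\sigma\,G_t(x).\tag{6.9}$$

Inequality (6.5) follows from (6.2), (6.3) and (6.9).

Next, use (6.3) and (6.9) to replace the time $t-\zeta$ by $t-1$, and apply (6.8) at time $\max\{t-1,1\}$. This yields

$$\mathbb E_x|G_{t-\zeta}(X(\zeta))-G_{t-1}(X(1))|\le C\sigma t^{-1}G_t(x).\tag{6.10}$$

Together with (6.2) and (6.3), this proves (6.4). For $t=1$, inequalities (6.6) and (6.7) follow from (6.4).

Now let $t\ge2$ and $\tau=t-1$. For each sleeper $i$, set

$$\bar a_i=a_{x_i}(\tau),\qquad \bar b_i=b_{x_i}(\tau),\qquad g_i=u_{x_i}(\tau)\,\partial_ie_k\big((u_{x_j}(\tau))_{j\ne w}\big).$$

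Note that $0\le g_i\le G_\tau(x)$.

The holder collides with probability at most $\sigma$. When it does, replacing its new counter $1$ by $0$ changes $G_\tau(X(1))$ by at most $a_0(\tau)G_\tau(x)$. Up to an error $O(\sigma G_\tau(x)/\tau)$ in the expectation, we may therefore keep the holder's counter at zero. There are then three cases.

1. No sleeper transmits, and $G_\tau$ is unchanged.
2. Sleeper $i$ is the only sleeper to transmit. This has probability $p_{x_i}(1+O(\sigma))$. With conditional probability $1-p$ it succeeds, and $G_\tau$ increases by $g_i\bar b_i$. Otherwise it collides with the holder, and $G_\tau$ decreases by $g_i\bar a_i$.
3. Two or more sleepers transmit. Then $G_\tau$ decreases by at most $G_\tau(x)\sum\bar a_i$, the sum being over the transmitting sleepers. The expected decrease from this case is at most $G_\tau(x)\,\sigma\sum_{i\ne w}p_{x_i}\bar a_i$.

Applying (2.3), we obtain

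$$\mathbb E_xG_\tau(X(1))=G_\tau(x)+\sum_{i\ne w}g_ip_{x_i}[(1-p)\bar b_i-p\bar a_i]+O\big(\sigma\tau^{-1}G_\tau(x)\big).\tag{6.11}$$

On the other hand, (2.4) and expansion of $e_k$ give

$$G_t(x)=G_\tau(x)+\sum_{i\ne w}g_ip_{x_i}[(1-q)\bar b_i-q\bar a_i]+O\big(\tau^{-2}G_\tau(x)\big).\tag{6.12}$$

The sum in (6.11) equals the sum in (6.12) when $q=p$. It is at least as large when $q\ge p$, because $\bar a_i,\bar b_i\ge0$. Since $G_\tau\asymp G_t$, (6.6) and (6.7) now follow from (6.10). ∎

It remains to accumulate the errors in Lemma 5. We cancel the term $\sigma(x)/t$ by adding a corrector, in the manner of the perturbed test function method; cf. Kushner (1984). For $x\in A_0$, let

$$D_t(x)=\mathbb E_x\sum_{s=0}^{t-1}\sigma(X(s))\,1\{X(s)\in A_0\},$$

with $D_t=0$ for $t\le0$. Set

$$\delta(t)=\sup_{x\in A_0}D_t(x),\qquad \rho(t)=\sum_{s=1}^t\frac{1+\delta(s)}{s^2}.$$

Lemma 4 gives $\delta(t)=o(t)$, and hence

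$$\rho(t)=o(\log t).\tag{6.13}$$

**Lemma 6.** *For $x\in A_0$ and $t\ge N$,*

$$\mathbb P_x\{X(t)\in A_k\}\ge c\,e^{-C\rho(t)}G_t(x).\tag{6.14}$$

*If $q=p$, then for $x\in A_0$ and $t\ge1$,*

$$\mathbb E_x[G_1(X(t));\ X(t)\in A_0]\le C\,e^{C\rho(t)}G_t(x).\tag{6.15}$$

*Proof.* Let $W_t=G_t/\max\{t,1\}$. For $t\ge1$ we have

$$\Big|\frac1{\max\{t-\zeta,1\}}-\frac1t\Big|\le\frac{4\zeta^2}{t^2},$$

so (6.4) and (6.5) imply

$$\mathbb E_x|W_{t-\zeta}(X(\zeta))-W_t(x)|\le Ct^{-2}G_t(x).$$

By the strong Markov property, $(\mathcal TD)_t=D_t-\sigma$ for $t\ge1$. Since $0\le D_{t-\zeta}\le\delta(t)$, it follows that

$$(\mathcal T(WD))_t=W_t\,(D_t-\sigma)+O\big(\delta(t)t^{-2}G_t\big).$$

Define $\Psi^\pm=G\pm KWD$, with $K$ as in Lemma 5. The terms containing $\sigma$ cancel, and for $t\ge1$ we obtain

$$(\mathcal T\Psi^-)_t\ge\Psi^-_t-\varepsilon_tG_t,\qquad\text{where }\varepsilon_t=C\,\frac{1+\delta(t)}{t^2}.\tag{6.16}$$

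If $q=p$, we likewise obtain

$$(\mathcal T\Psi^+)_t\le(1+\varepsilon_t)\Psi^+_t.\tag{6.17}$$

To prove (6.15), let $V_t(x)$ denote its left side for $t\ge0$, and let $V_t=0$ for $t<0$. Then $V_t=(\mathcal TV)_t$ for $t\ge1$, and $V_t\le\Psi_t^+$ for $t\le0$. Because $\zeta\ge1$, induction on $t$ and (6.17) give

$$V_t\le\prod_{s=1}^t(1+\varepsilon_s)\,\Psi_t^+.$$

Finally, $\Psi_t^+\le CG_t$, since $\delta(t)\le Nt$. This proves (6.15).

For (6.14), let $U_t(x)=\mathbb P_x\{X(t)\in A_k\}$ for $t\ge0$, and let $U_t=0$ for $t<0$. Again $U_t=(\mathcal TU)_t$ for $t\ge1$. We always have $\Psi^-\le G$. By Lemma 4, there is $t_1\ge N$ such that $\Psi_t^-\ge G_t/2$ for all $t\ge t_1$.

For $t\ge2t_1$, the event $\{t-\zeta<t_1\}$ is contained in $\{\zeta>t/2\}$. Thus (6.5) and (6.16) give

$$\mathbb E_x[\Psi^-_{t-\zeta}(X(\zeta));\ t-\zeta\ge t_1]\ge(1-\varepsilon_t')\,\Psi_t^-(x),\tag{6.18}$$

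where $\varepsilon_t'=C(1+\delta(t))/t^2$. Choose $t_0\ge2t_1$ so that $\varepsilon_t'\le1/2$ for all $t>t_0$.

To start the induction, take $N\le t\le t_0$, and let $I$ consist of the $k$ sleepers with the smallest counters. The chain is in $A_k$ at time $t$ if these sleepers transmit alone, one after another, in the first $k$ slots, and the remaining slots are idle. Hence

$$U_t(x)\ge(1-p)^{Nt_0}\prod_{i\in I}p_{x_i}\ge c\,G_t(x),\qquad N\le t\le t_0,$$

where the last inequality uses (2.1). Induction on $t$, using (6.18), now gives

$$U_t\ge c\prod_{t_0<s\le t}(1-\varepsilon_s')\,\Psi_t^-,\qquad t\ge t_1.$$

This proves (6.14). ∎

## 7. Proofs of Theorems 2, 3 and 4

We begin with Theorem 3. Lemma 6 will be applied twice, first to improve the bound on crowding and then to obtain the sharp estimate.

*Proof of Theorem 3.* Take $q=p$, so that $\eta=\gamma$. First let $k=1$. By (2.1), $G_1\ge c\sigma$ on $A_0$, and $G_t\le Ct^{\gamma-1}$. Fix $\beta\in(\gamma,1)$. From (6.13) and (6.15),

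$$\sup_{x\in A_0}\mathbb E_x[\sigma(X(t));\ X(t)\in A_0]\le Ct^{\beta-1},\qquad t\ge1.$$

It follows that $\delta(t)\le Ct^\beta$. Therefore $\rho$ is bounded.

Now let $k$ be arbitrary. On $A_k$ we have $G_1\ge u_0(1)^k$. Since $\rho$ does not depend on $k$, Lemma 6 gives

$$\mathbb P_x\{X(t)\in A_k\}\asymp G_t(x),\qquad x\in A_0,\ t\ge N.$$

By (2.1), this is (4.1). ∎

*Proof of Theorem 2.* The chain is recurrent if and only if $\sum_t\mathbb P_0\{X(t)=0\}=\infty$. For $p>\alpha$, Theorem 3 shows that this is equivalent to (1.2), which is the condition $p\le\alpha^{(N-2)/(N-1)}$.

For $p=\alpha$, apply (6.14) with $k=N-1$ and any $q\in(\alpha,1)$. By (2.1) and (6.13),

$$\mathbb P_0\{X(t)=0\}\ge t^{-(N-1)(1-\eta)-o(1)}.$$

Taking $q$ close to $\alpha$ makes $\eta$ arbitrarily close to $1$. Thus $\mathbb P_0\{X(t)=0\}=t^{-o(1)}$, and $X$ is recurrent.

In all cases, positive recurrence is excluded by Lemma 3. ∎

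*Proof of the corollary.* Let

$$\Gamma(t)=\sum_{s=0}^t\mathbb P_0\{X(s)=0\},\qquad \mu(t)=\sum_{s=0}^t\mathbb P_0\{R>s\}.$$

The last-exit decomposition gives

$$\sum_{s=0}^n\mathbb P_0\{X(s)=0\}\,\mathbb P_0\{R>n-s\}=1.$$

Summing over $n\le t$ and over $n\le2t$ yields $t+1\le\Gamma(t)\mu(t)\le2t+1$. By Theorem 3, $\mu(t)\asymp t^{1-\theta}$ if $\theta>0$, and $\mu(t)\asymp t/\log t$ if $\theta=0$.

Since $\theta<1$, there is an integer $M$ with $\mu(Mt)\ge2\mu(t)$ for all $t\ge2$. Monotonicity of the tail then gives

$$\frac{\mu(t)}{Mt}\le\frac{\mu(Mt)-\mu(t)}{Mt}\le\mathbb P_0\{R>t\}\le\frac{\mu(t)}{t}.$$

This proves both assertions. ∎

*Proof of Theorem 4.* A success occurs almost surely, so we may start in $A_0$. Fix $1\le k\le N-1$.

Suppose first that $k(1-\gamma)>1$. By Theorem 3 and the Borel–Cantelli lemma, $A_k$ is visited only finitely often. From any state with $k+1$ counters at most $L$, the chain enters $A_k$ within $N$ slots with probability bounded below by a constant depending on $L$. By the conditional Borel–Cantelli lemma, such states are also visited only finitely often.

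Suppose instead that $k(1-\gamma)\le1$. Then

$$S(T)=\sum_{t=1}^Tt^{-k(1-\gamma)}\longrightarrow\infty.$$

By Theorem 3, the expected number of visits to $A_k$ up to time $T$ is at most $CS(T)$ from every captured state. From a fixed $x\in A_0$ it is at least $cS(T)-C_x$, where $c$ does not depend on $x$, because the factor $e_k$ in (4.1) is at least $1$ for all large $t$.

Apply the strong Markov property at the first visit to $A_k$, and let $T\to\infty$. We find that $A_k$ is reached with probability at least $c/C$ from every captured state, and hence from every state. By Lévy's zero-one law, $A_k$ is visited infinitely often almost surely.

The largest $k\le N-1$ of the second kind is $\min\{N-1,\lfloor1/(1-\gamma)\rfloor\}$, and the theorem follows. ∎

## Appendix A: Proof of Lemma 2

Estimate (2.1) is a local renewal bound of the type studied by Garsia and Lamperti (1963). Here stochastic monotonicity allows a direct proof.

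**Monotonicity.** For $n\ge1$, the probability that $Y(1)\ge n$, given $Y(0)=j$, equals

$$0\quad(j<n-1),\qquad qp_j\quad(j=n-1),\qquad 1-(1-q)p_j\quad(j\ge n).$$

This is nondecreasing in $j$, so $Y$ is stochastically monotone. Therefore $u_j(t)$ is nonincreasing in $j$, and $u_0(t)$ is nonincreasing in $t$.

**The return time.** Start $Y$ at zero, and let $R_Y$ be its return time. Level $j\ge1$ is reached before $R_Y$ with probability $pq^j$. The time then spent there is geometric with mean $1/p_j$.

Given $t\ge1$, choose $n\ge1$ with $\alpha^{-(n-1)}\le t<\alpha^{-n}$. Then

$$pq^n(1-p_n)^t\le\mathbb P\{R_Y>t\}\le pq^{n+1}+\frac1t\Big(1+\sum_{j=1}^n(q/\alpha)^j\Big).$$

The upper bound is Markov's inequality for the time spent at levels up to $n$. Since $q>\alpha$ and $q^n\asymp t^{-\eta}$, we get $\mathbb P\{R_Y>t\}\asymp t^{-\eta}$.

**Proof of (2.1).** The last-exit identity is

$$\sum_{s=0}^tu_0(s)\,\mathbb P\{R_Y>t-s\}=1.$$

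Because $u_0$ is nonincreasing, it implies $u_0(t)\le Ct^{\eta-1}$. Applying the identity at time $Mt$, for an integer $M\ge2$, and splitting the sum at $t$ gives

$$1\le C(M-1)^{-\eta}+C\,u_0(t)(Mt)^{1-\eta}.$$

For a sufficiently large fixed $M$, this yields $u_0(t)\ge ct^{\eta-1}$.

Now start from $j\ge1$. The chain reaches zero by time $t$ with probability at least

$$(1-q)[1-(1-p_j)^t]\ge c\min\{1,t\alpha^j\}.$$

Since $u_0$ is nonincreasing, the lower bound in (2.1) follows. The first visit to zero occurs at any specified time with probability at most $p_j$. Thus

$$u_j(t)\le p_j\sum_{s<t}u_0(s)\le C\alpha^jt^\eta.$$

Together with $u_j(t)\le u_0(t)$, this gives the upper bound.

**Proof of (2.2).** Run two copies $Y\le Y'$ from $0$ and $j$, using the same uniform variables and the quantile coupling. Once they meet, they stay together. Let $h(t)=\mathbb P\{Y(t)\ne Y'(t)\}$.

At level $i$, the mean increment of $\alpha^{-Y}$ is $p(q/\alpha-1)+(1-q)p_i$, which decreases with $i$. Therefore

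$$\mathbb E[\alpha^{-Y'(t)}-\alpha^{-Y(t)}]\le\alpha^{-j}.$$

Before the copies meet, the difference inside the expectation is at least $(1-\alpha)\alpha^{-Y'(t)}$. For any $\epsilon>0$, it follows that

$$\mathbb P\{Y(2t)\ne Y'(2t),\ \alpha^{-Y'(2t)}>\epsilon t\}\le\frac{\alpha^{-j}}{(1-\alpha)\epsilon t}.$$

If the copies have not met by time $2t$, then $Y'$ has not visited zero and has been nondecreasing. If in addition $\alpha^{-Y'(2t)}\le\epsilon t$, then in each of its last $t$ steps $Y'$ avoided a jump to zero whose conditional probability was at least $(1-q)p/(\epsilon t)$. This event has probability at most $h(t)e^{-(1-q)p/\epsilon}$.

Choosing $\epsilon$ small, we obtain

$$h(2t)\le C\alpha^{-j}t^{-1}+\tfrac14h(t).$$

Iteration along the powers of two, and monotonicity of $h$, give $h(t)\le C\alpha^{-j}/t$ for all $t\ge1$. Finally, for $t\ge2$ and $s=\lfloor t/2\rfloor$, the Markov property gives

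$$u_0(t)-u_j(t)\le h(s)\,u_0(t-s)\le C\alpha^{-j}t^{\eta-2}.$$

The case $t=1$ is immediate. ∎

## Appendix B: Proof of Lemma 1

Start from $x\in A_0$. The event $\{\zeta>1\}$ requires the holder to collide in the first slot, so it has probability at most $\sigma(x)$. On this event the smallest counter at time $1$ equals $1$. It therefore suffices to bound the moments of the time until the next success, uniformly over states whose smallest counter is $1$.

Until that success, the smallest counter is nondecreasing and rises by at most one in each slot. While it equals $\ell$, each slot is a success with probability at least $p(1-p)^{N-1}\alpha^\ell$, and is a collision with probability at most $N^2\alpha^{2\ell}$.

The time spent with smallest counter $\ell$ is thus dominated by a geometric variable of mean $C\alpha^{-\ell}$. The expected number of collisions during that time is at most $C\alpha^\ell$. Hence the value $\ell$ is reached with probability at most $C^\ell\alpha^{\ell(\ell-1)/2}$.

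By Minkowski's inequality, the $L^m$ norm of the time until the next success is at most

$$C_m\sum_{\ell\ge1}\alpha^{-\ell}\big(C^\ell\alpha^{\ell(\ell-1)/2}\big)^{1/m}<\infty.$$

The Markov property at time $1$ completes the proof. ∎
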